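\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsfonts}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newcommand\E{{\mathbb{E}}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\eps{\varepsilon}
\newcommand\GI{\operatorname{GI}}
\newcommand\diam{\operatorname{diam}}
\newcommand\poly{\operatorname{poly}}

\begin{document}
\title[Nilsequences on progressions]{Nilsequences on progressions, one coordinate at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Green and Tao showed that a progression can be split into polynomially long subprogressions on which a given nilsequence is nearly constant, and so deduced Szemer\'edi's theorem from the inverse theorem for the Gowers norms. We give a short proof of their result, using no factorisation theorem, no equidistribution theorem and no subnilmanifolds.
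\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note gives a short proof of the theorem by which Green and Tao \cite{gt-yet} pass from the inverse theorem $\GI(s)$ for the Gowers norms to Szemer\'edi's theorem \cite{szemeredi}. The terms \emph{filtered nilmanifold, polynomial sequence, nilsequence, complexity} and \emph{Gowers norm} have the meanings given to them in \cite{gt-reg}, and the three basic facts about nilmanifolds that we need are recalled in \S\ref{sec2}. All progressions are finite. We write $[N] := \{1,\dots,N\}$, $e(x) := e^{2\pi i x}$ and $\diam_S(f) := \sup_{n,n' \in S}|f(n) - f(n')|$, and $\Vert x\Vert$ is the distance from $x$ to $\Z$.

The result in question is \cite[Theorem 1.1]{gt-yet}.

\begin{theorem}[Green--Tao]\label{main}
For every integer $s \geq 1$ and every $M \geq 1$ there is $\kappa_{s,M} > 0$ for which the following holds. Given $\eps > 0$ and a polynomial nilsequence $(F(g(n)\Gamma))_{n \in \Z}$ of degree $\leq s$ and complexity $\leq M$, every progression $P \subseteq \Z$ has a partition into progressions $P_1,\dots,P_m$ with
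\[ |P_i| \gg_{M,\eps} |P|^{\kappa_{s,M}} \qquad \mbox{and} \qquad \diam_{P_i}(F(g(n)\Gamma)) \leq \eps \]
for each $i$.
\end{theorem}

\emph{Remark.} The proof gives $|P_i| \gg_M \min(\eps,1)|P|^{\kappa}$, with $\kappa$ depending only on $s$ and $\dim G$.

We know of two earlier arguments. Green and Tao induct on the dimension of $G$. Leng, Sah and Sawhney \cite[Lemma 2.1]{lss} induct on the filtration, using an unpublished observation of Green and Tao, and obtain a version in which $1/\kappa$ is polynomial in the dimension. Both begin by making some polynomial phases nearly constant modulo $1$. They then use the Weyl-type equidistribution theorem \cite[Proposition 4.3]{gt-nil} to control the coefficients of these phases, and factor $g$ into a smooth sequence, a sequence in a smaller group, and a rational or $\Gamma$-valued sequence. Finally they move to a smaller nilmanifold, whose metric has to be compared with the original one.

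Two observations allow us to omit everything after the first of these steps. First, the usual argument for making a real polynomial nearly constant modulo $1$, as in Gowers \cite[Corollary 5.6]{gowers}, already constructs an integer-valued polynomial which can serve as its integer part. If we keep that polynomial, we need no equidistribution theorem to recover it. Second, such a polynomial can be subtracted from one Mal'cev coordinate of $g(n)$ without changing the earlier coordinates or the point $g(n)\Gamma$. The later coordinates may change a great deal, but they remain polynomials, and this is all that we need in order to treat them in their turn. We therefore stay in one group throughout, and use its metric only once.

The procedure is the standard reduction to a fundamental domain \cite[Lemma A.14]{gt-nil}, with polynomials in place of integer parts. Its closest precedent is the heuristic in \cite[\S 1.1.3]{lss}, where the brackets of a bracket polynomial are removed from the inside out by passing to subprogressions. That idea is due to Leng, Sah and Sawhney, who describe its direct implementation as messy and give the factorisation argument instead. Our contribution is a formulation in which it becomes a complete proof of a few lines.

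Theorem \ref{main} is proved in \S\ref{sec2}, together with the classical diophantine estimate that \cite{gt-yet} quotes. In \S\ref{sec3} we complete the deduction of Szemer\'edi's theorem from $\GI(s)$. As in \cite{gt-yet}, the inverse theorem is the hypothesis of that deduction and plays no part in Theorem \ref{main}. We do not simplify its proof; for a recent short route to Szemer\'edi's theorem that avoids nilsequences altogether, see Lim \cite{lim}.

\section{Making a nilsequence nearly constant}\label{sec2}

Let $G/\Gamma$ be a filtered nilmanifold of dimension $d$, degree $\leq s$ and complexity $\leq M$, with Mal'cev basis $X_1,\dots,X_d$. We identify $\exp(x_1X_1)\cdots\exp(x_dX_d)$ with $(x_1,\dots,x_d)$, so that $G = \R^d$ and $\Gamma = \Z^d$ as sets \cite[Definition 2.1]{gt-nil}. We use the following standard descriptions of the group law, of polynomial sequences and of the metric. They are contained in Lemmas A.3, 6.7 and A.4 of \cite{gt-nil} respectively.
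\begin{enumerate}
\item[(i)] We have $(xy)_i = x_i + y_i + \pi_i(x_1,\dots,x_{i-1},y_1,\dots,y_{i-1})$, where $\pi_i$ is a polynomial of degree $O_{d,s}(1)$.
\item[(ii)] The coordinates of a polynomial sequence $g : \Z \to G$ are real polynomials of degree at most $s$.
\item[(iii)] If $x,y \in [-2,2]^d$ then $d_{G/\Gamma}(x\Gamma,y\Gamma) \ll_M \max_i |x_i - y_i|$.
\end{enumerate}
Taking $y$ to be the identity in (i) shows that $\pi_i$ vanishes when $y_1 = \dots = y_{i-1} = 0$. Hence
\begin{equation}\label{triangular}
x \exp(tX_j) = (x_1,\dots,x_{j-1},\, x_j + t,\, \ast,\dots,\ast).
\end{equation}

Call a real function $\phi$ \emph{$L$-flat} on a set $Q$ if there is $c \in [0,1]$ such that $|\phi(n) - c| \leq 1/L$ for all $n \in Q$. This property is preserved when we shrink $Q$ or decrease $L$. We shall prove the following.

\begin{proposition}\label{flat-prop}
There is a positive integer $C = O_{d,s}(1)$ such that the following holds for every polynomial sequence $g : \Z \to G$ and every integer $L \geq 2$. Any progression $P$ with $|P| \geq L^C$ can be partitioned into progressions $Q$ of length at least $L$, on each of which $g(n)\Gamma = h(n)\Gamma$ for some map $h : Q \to G$ whose coordinates are all $L$-flat.
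\end{proposition}

\begin{proof}[Deduction of Theorem \ref{main}]
Put $L := \lfloor |P|^{1/C} \rfloor$. If $L \geq 2$ then, by (iii) and the Lipschitz bound on $F$, the nilsequence has diameter at most $A/L$ on each $Q$, where $A = O_M(1)$. So if $L \geq \max(2,A/\eps)$ we have a suitable partition, with pieces of length at least $\frac12|P|^{1/C}$. Otherwise $\min(\eps,1)|P|^{1/C} \ll_M 1$, and the partition into single points will do. Take $\kappa_{s,M}$ to be the least value of $1/C$ over $d \leq M$.
\end{proof}

The proposition rests on two lemmas about ordinary polynomials. The first is classical (see \cite{schmidt} for its history and for much better exponents). We include a proof, by the differencing method of Weyl and van der Corput, so that (i)--(iii) are the only results quoted.

\begin{lemma}[Small fractional parts]\label{weyl}
For each $k \geq 1$ there is an integer $B_k \geq 1$ such that, for every $\theta \in \R$ and every integer $T \geq 2$, some positive integer $q \leq T^{B_k}$ satisfies $\Vert \theta q^k \Vert \leq 1/T$.
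\end{lemma}

\begin{proof}
Set $H_k := T^2$ and $H_{j-1} := 32H_j^2$ for $j = k,\dots,2$. Let $R := k!\,H_1\cdots H_k$ and $N := 8TR^k$. As $N \leq T^{O_k(1)}$, we may suppose for a contradiction that $\Vert \theta n^k\Vert > 1/T$ for all $n \in [N]$. Write $\E$ for the average over $n \in [N]$. If $u_1,\dots,u_H$ are functions of modulus one, then expanding the square shows that
\begin{equation}\label{pair}
\Big|\, \E \big|\textstyle\sum_a u_a\big|^2 - H \Big| \geq \dfrac{H}{2} \quad \Longrightarrow \quad |\E\, u_a\overline{u_b}| \geq \dfrac{1}{2H} \mbox{ for some } a > b.
\end{equation}
We use this to find, for $j = k,\dots,1$, a positive integer $q_j$ and a real polynomial $\phi_j(n) = q_j\theta n^j + (\mbox{lower terms})$ with $|\E\, e(\phi_j)| \geq 1/(2H_j)$.

To start, take $H = H_k$ and $u_a(n) = e(a\theta n^k)$. Summing the geometric series gives $|\sum_a u_a(n)| \leq T/2$, so the mean square is at most $H/4$. Thus \eqref{pair} provides $\phi_k$, with $q_k = a - b$.

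Given $\phi_j$ with $j \geq 2$, take $H = H_{j-1}$ and $u_a(n) = e(\phi_j(n+a))$. Each $\E u_a$ is within $2H/N \leq 1/(4H_j)$ of $\E\, e(\phi_j)$, and so
\[ \E \big|\textstyle\sum_a u_a\big|^2 \geq \big|\sum_a \E u_a\big|^2 \geq H^2/(16H_j^2) = 2H. \]
Now \eqref{pair} provides $\phi_{j-1}(n) := \phi_j(n+a) - \phi_j(n+b)$, with $q_{j-1} = j(a-b)q_j$.

At the end we have $q := q_1 \leq R$. Since $\phi_1$ is linear, another geometric series gives $\Vert q\theta\Vert \leq H_1/N$. Hence $\Vert \theta q^k \Vert \leq q^{k-1}\Vert q\theta\Vert \leq R^k/N < 1/T$, a contradiction.
\end{proof}

The second lemma is proved by the argument of \cite[Corollary 5.6]{gowers} and \cite[Lemma 2.2]{gt-yet}, except that we work in $\R$ and record the integers that are discarded there.

\begin{lemma}[Polynomial integer parts]\label{int-part}
For each $k \geq 0$ there is an integer $C_k \geq 1$ such that the following holds for every real polynomial $\phi$ of degree $\leq k$ and every integer $L \geq 2$. Any progression $P$ with $|P| \geq L^{C_k}$ can be partitioned into progressions $Q$ of length at least $L$, for each of which there is a real polynomial $p$ of degree $\leq k$ such that $p(Q) \subseteq \Z$ and $\phi - p$ is $L$-flat on $Q$.
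\end{lemma}

\begin{proof}
For $k = 0$ take $C_0 = 1$, $Q = P$ and $p = \lfloor \phi \rfloor$. For $k \geq 1$ set
\[ K := (2L)^{C_{k-1}}, \qquad T := 2L(2K)^k, \qquad C_k := 7kB_kC_{k-1}, \]
so that $L^{C_k} \geq T^{B_k}K$. After an affine change of variable we may assume that $P$ is an interval. Let $\theta$ be the coefficient of $n^k$ in $\phi$. Lemma \ref{weyl} gives integers $a$ and $q$ with $1 \leq q \leq T^{B_k}$ and $|\theta q^k - a| \leq 1/T$.

Every residue class modulo $q$ has at least $K$ elements in $P$, so we can cut $P$ into progressions $\{b + qt : 0 \leq t < \ell\}$ with $K \leq \ell < 2K$. On any one of them,
\[ \phi(b+qt) = at^k + (\theta q^k - a)t^k + \tilde\phi(t), \qquad \deg \tilde\phi \leq k-1. \]
The first term is an integer, and the second has size at most $(2K)^k/T = 1/(2L)$. Apply the inductive hypothesis to $\tilde\phi$ on $\{0,\dots,\ell-1\}$, with $2L$ in place of $L$. On each resulting piece we get an integer-valued polynomial $\tilde p$ of degree $\leq k-1$ with $\tilde\phi - \tilde p$ being $2L$-flat, and we define $p$ by $p(b+qt) := at^k + \tilde p(t)$.
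\end{proof}

\begin{proof}[Proof of Proposition \ref{flat-prop}]
We prove by induction on $j = 0,\dots,d$ the variant of the proposition in which only the first $j$ coordinates of $h$ need be $L$-flat, but every coordinate of $h$ must be a polynomial of degree $O_{d,s}(1)$. For $j = 0$, fact (ii) lets us take $C = 1$, $Q = P$ and $h = g$.

Suppose that the case $j-1$ holds with exponent $C$ and degree bound $k$, and let $|P| \geq L^{CC_k}$. Apply that case with $L^{C_k}$ in place of $L$. Then partition each piece further by applying Lemma \ref{int-part} to the $j$th coordinate $h_j$ of its map $h$. On a resulting progression $Q$, with polynomial $p$, put
\[ \tilde h(n) := h(n)\exp(-p(n)X_j). \]
For $n \in Q$ we have $p(n) \in \Z$, and so $\tilde h(n)\Gamma = h(n)\Gamma = g(n)\Gamma$. By \eqref{triangular} the first $j$ coordinates of $\tilde h$ are $h_1,\dots,h_{j-1},h_j - p$, all of which are $L$-flat on $Q$. By (i) every coordinate of $\tilde h$ is a polynomial of degree $O_{d,s}(1)$. This closes the induction.
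\end{proof}

The proof of Theorem \ref{main} is now complete. The following remarks are not needed later.

\emph{Remark.} In the Heisenberg group, with law $xy = (x_1+y_1,x_2+y_2,x_3+y_3+x_1y_2)$, the argument replaces $g = (g_1,g_2,g_3)$ by
\[ h = \big(g_1 - p_1,\; g_2 - p_2,\; g_3 - (g_1 - p_1)p_2 - p_3\big). \]
The cross term is never estimated. It is simply part of the polynomial for which $p_3$ is chosen.

\emph{Remark.} It matters that a flat function may stray slightly outside $[0,1)$. The true integer part of $(n - \frac32)/N$ equals $-1$ at $n = 1$ and vanishes on the rest of $[N]$, so it is not a polynomial of bounded degree on any long subprogression containing $1$.

\emph{Remark.} The same argument makes $1/\kappa$ polynomial in $d$ if, as in \cite{lss}, one quotes Schmidt's theorem in the form
\[ \min_{q \in [N]} \max_{i \leq d} \Vert \theta_i q^k \Vert \ll_k dN^{-c_k/d^2} \qquad (\theta_1,\dots,\theta_d \in \R), \]
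where $c_k > 0$ \cite[Proposition 2.2]{lss}. This gives Lemma \ref{weyl} for $d$ numbers at once with $B_k = O_k(d^3)$. The proof of Lemma \ref{int-part} then handles $d$ polynomials at once, with $C_k = O_k(d^{3k})$. Give the $i$th coordinate weight $w$ if $G_{(w)}$ is the last group of the filtration that contains $\exp X_i$. The polynomial sequences are exactly those in which each coordinate is a polynomial of degree at most its weight, and they form a group \cite[Lemma 6.7 and Proposition 6.2]{gt-nil}. Right multiplication by an element of $G_{(w)}$ fixes the coordinates of weight less than $w$ and, since $G_{(w)}/G_{(w+1)}$ is abelian, acts by addition on those of weight $w$. We may therefore flatten all coordinates of weight $w$ in one step, using $k = w$, and $h$ remains a polynomial sequence. After $s$ steps we obtain Proposition \ref{flat-prop} with $C = C_1\cdots C_s = O_s(d^{3s(s+1)/2})$.

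\section{Deduction of Szemer\'edi's theorem}\label{sec3}

What remains is the density increment argument of Roth \cite{roth} and Gowers \cite{gowers}. We follow \cite[\S 3]{gt-yet} and claim no novelty here. Fix $k \geq 3$. For functions $f_0,\dots,f_{k-1} : \Z \to [-1,1]$ supported on $[N]$, put
\[ \Lambda(f_0,\dots,f_{k-1}) := \E_{0 \leq n,r \leq N} \prod_{i=0}^{k-1} f_i(n+ir). \]
The generalised von Neumann inequality, a consequence of Cauchy--Schwarz, states that
\begin{equation}\label{gvn}
|\Lambda(f_0,\dots,f_{k-1})| \ll_k \min_i \Vert f_i \Vert_{U^{k-1}[N]};
\end{equation}
see \cite[Theorem 3.2]{gowers}, or \cite[Lemma 3.3]{lss} for this normalisation.

The statement $\GI(s)$ is that for each $\eta > 0$ there are $M, \delta > 0$, depending only on $s$ and $\eta$, such that every $f : [N] \to [-1,1]$ with $\Vert f \Vert_{U^{s+1}[N]} \geq \eta$ satisfies $|\E_{n \in [N]} f(n)\psi(n)| \geq \delta$ for some polynomial nilsequence $\psi$ of degree $\leq s$ and complexity $\leq M$. It is a theorem of Green, Tao and Ziegler \cite{gtz}.

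\begin{proposition}[Density increment]\label{increment}
Assume $\GI(k-2)$, and let $\alpha > 0$. There are $c, N_0 > 0$, depending only on $k$ and $\alpha$, such that the following holds. If $N \geq N_0$ and $A \subseteq [N]$ has density $\beta \geq \alpha$ and no nontrivial $k$-term progression, then $A$ has density at least $\beta + c$ on some progression in $[N]$ of length at least $N^c$.
\end{proposition}

This implies Szemer\'edi's theorem. Indeed, the new progression can be rescaled to an interval and the proposition applied again with the same $c$. If $N$ is large enough in terms of $k$ and $\alpha$, we can do this more than $1/c$ times and reach a density greater than $1$.

\begin{proof}
Implied constants may depend on $k$ and $\alpha$. Let $f := 1_A - \beta 1_{[N]}$. We have
\[ \Lambda(1_A,\dots,1_A) \leq 1/N \qquad \mbox{and} \qquad \Lambda(\beta 1_{[N]},\dots,\beta 1_{[N]}) \gg 1. \]
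The difference of these two expressions telescopes into $k$ terms, each having $f$ as one argument. For large $N$, it follows from \eqref{gvn} that $\Vert f \Vert_{U^{k-1}[N]} \gg 1$. Let $\psi$, $M$ and $\delta$ be given by $\GI(k-2)$, and note that $|\psi| \leq M$. Take the partition $P_1,\dots,P_m$ of $[N]$ given by Theorem \ref{main} with $\eps = \delta/2$. Replacing $\psi$ on each $P_i$ by one of its values there, we get
\[ \delta N \leq \Big|\sum_{n \in [N]} f(n)\psi(n)\Big| \leq M\sum_{i=1}^m |S_i| + \frac{\delta N}{2}, \qquad S_i := \sum_{n \in P_i} f(n). \]
The $S_i$ sum to zero, so the positive ones sum to at least $\delta N/(4M)$. Hence $S_i \geq \delta|P_i|/(4M)$ for some $i$. On this $P_i$, which has length $\gg N^{\kappa_{k-2,M}}$, the density of $A$ is at least $\beta + \delta/(4M)$. Any positive $c < \min(\kappa_{k-2,M}, \delta/(4M))$ is therefore admissible once $N_0$ is large.
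\end{proof}

\end{document}
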